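# Wandering domains of prescribed shape and order in the Eremenko–Lyubich class, with uniformly escaping singular values

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a transcendental entire function $f$, let $J(f)$ be its Julia set and $S(f)$ the closure of its set of critical and finite asymptotic values. The class $\mathcal B$ consists of those $f$ for which $S(f)$ is bounded. Such functions have order at least $1/2$.

A wandering domain is *oscillating* if its orbits are unbounded but do not tend to $\infty$. By [EL] and the recent papers [DPU, PRW], no other type can occur in $\mathcal B$.

The best previous results known to me are the following.

* **Order.** Bishop [Bi] constructed the first wandering domain in $\mathcal B$, for a function of infinite order. Martí-Pete and Shishikura [MS] obtained the orders $p/2$, $p\in\mathbb N$. Their wandering orbits contain critical points, and the shape of the domains is not controlled.
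* **Singular values.** Fagella, Jarque and Lazebnik [FJL] constructed a wandering domain in $\mathcal B$ on which all iterates are univalent. Lazebnik [La] constructed one for a function each of whose singular values escapes. Mihaljević-Brandt and Rempe-Gillen [MR, Question 1.1] asked whether $f\in\mathcal B$ can have a wandering domain when its singular values escape *uniformly*. They ruled this out under an additional hypothesis. To my knowledge the question has remained open.
* **Shape.** Extending work of Boc Thaler [BT], Martí-Pete, Rempe and Waterman [MRW] realised every compact set with connected complement as a wandering compactum, without control of growth or singular values. Glücksam and Pardo-Simón [GP] realised bounded simply connected domains with analytic boundary, for every order in $(0,1)$, without control of singular values.

**Theorem.** *Let $K\subset\mathbb C$ be a nonempty compact set with connected complement, and let $\rho\in[1/2,\infty]$. There is $f\in\mathcal B$ with the following properties.*

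1. *The order of $f$ is $\rho$. If $\rho<\infty$, then $\log\max_{|z|=r}|f(z)|\asymp r^\rho$ as $r\to\infty$.*
2. *The singular values escape uniformly: $\min_{v\in S(f)}|f^j(v)|\to\infty$ as $j\to\infty$.*
3. *The sets $f^j(K)$ are pairwise disjoint, every $f^j$ is injective on $K$, and $\partial K\subset J(f)$.*
4. *Every component of the interior of $K$ is an oscillating wandering domain of $f$.*

The theorem is new in three ways. It replaces the half-integers of [MS] by the full range of orders possible in $\mathcal B$. It answers the question of [MR] affirmatively, for each of these orders. It also realises all the compact sets of [MRW] in $\mathcal B$, with finite order and univalent iterates. For example, every bounded Jordan domain is a wandering domain of a function in $\mathcal B$ of order $1/2$.

**Method.** We start from a function of order $\rho$ that is a high power map on a sparse sequence of quasidiscs. We perturb these power maps one at a time, so that $K$ travels from each quasidisc into the next, while the new critical values land just outside the next quasidisc. Tiny translations, found by an area estimate, keep all singular orbits escaping. The freedom in the transition maps is used to cut away the complement of $K$.

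The itinerary through high power maps comes from [Bi, MS], and their perturbation is modelled on [FJL]. Shrinking neighbourhoods of $K$ are used in [BT, MRW], and repeated uniformisation in [GP]. Adjusting the order by gluing along a spiral is classical; see for example [BE].

Until Section 6 we assume that $\rho<\infty$ and that $K$ is connected, with $0\in K\subset\mathbb D$.

## 2. The model

The letters $C,c$ denote large and small positive constants that may change from line to line. They depend only on $\rho$ and the fixed choices in this section. The area of a set $X$ is $|X|$.

We use the following standard facts [AIM, LV]. Here $\phi:\mathbb C\to\mathbb C$ is $\kappa$-quasiconformal, and the constants depend only on $\kappa$.

* **(Q1)** If $s=|a-b|/|a-b'|$, then $|\phi(a)-\phi(b)|\le C\max\{s^\kappa,s^{1/\kappa}\}\,|\phi(a)-\phi(b')|$.
* **(Q2)** If $X$ is a measurable subset of a disc $B$, then $|\phi(X)|\le C(|X|/|B|)^c(\operatorname{diam}\phi(B))^2$.
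* **(Q3)** (Mori) A $\kappa$-quasiconformal homeomorphism of $\mathbb D$ fixing $0$ and its inverse are uniformly Hölder continuous on $\overline{\mathbb D}$.
* **(Q4)** Suppose $\|\mu\|_\infty\le1/30$ and $\mu$ vanishes outside a subset of $D(0,r)$ of area $sr^2$. The principal solution $\phi_\mu$ of the Beltrami equation satisfies $\sup|\phi_\mu(z)-z|\le Cs^cr$. For fixed $r$, it depends continuously on $\mu\in L^\infty$ in the uniform norm.
* **(Q5)** (Teichmüller–Wittich–Belinskii) If the dilatation of $\phi$ is supported on a set of finite logarithmic area near $\infty$, then $\phi(z)/z$ has a finite nonzero limit at $\infty$.

### Scales

Put
$$k_n=2^{(2n)!},\qquad \theta_n=2^{-(2n-1)!},\qquad \eta_n=\theta_n^{\sqrt n},\qquad \Lambda_n=e^{n^8}.$$
Write $a_n\ll b_n$ if $a_n^C/b_n\to0$ for every $C$. We constantly use
$$\log k_{n+1}\ll\Lambda_n\ll k_{n-1}\ll\theta_n^{-1}\ll\eta_n^{-1}\ll k_n. \tag{1}$$

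### An even quasiregular map

Let $\lambda=\exp(\pi\sqrt{2\rho-1})\ge1$. Let $\mathcal V$ be the set of nonnegative integers outside the open intervals $(k_n,(1+\theta_n)k_n)$, $n\ge1$. For $x\geq 0$ put $\tau(x)=\operatorname{dist}(x,\mathcal V)$.

The components of $\{x+iy:x>0,\ |y|<\tau(x)\}$ are squares, which we call *diamonds*. Let $\Delta_n$ be the diamond with diagonal $(k_n,(1+\theta_n)k_n)$.

Let $b$ be the piecewise linear function interpolating $b(j)=\lfloor\lambda j\rfloor$, $j\in\mathcal V$. Its slopes lie in $[1,\lambda+1]$, and $|b(x)-\lambda x|\le1$. For $u=x+iy$ with $x\ge0$ and $|y|\ge\tau(x)$, set
$$Y=\min\{|y|,\,2(|y|-\tau(x))\},\qquad \beta=b(x)+\min\{Y,1\}(\lambda x-b(x)),$$
$$G(u)=\begin{cases}\exp 2\pi(Y-ix),&y\ge\tau(x),\\ \exp2\pi(Y+i\beta),&y\le-\tau(x).\end{cases}$$
The two exponents are orientation-preserving bi-Lipschitz maps onto the fourth and first quadrants respectively. Both formulas give $G=1$ on $\mathcal V$.

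Consider a diamond with diagonal $(j,j')$. The map $G$ sends its boundary onto $\partial\mathbb D$ with degree
$$d=j'-j+b(j')-b(j)\asymp j'-j.$$
A branch $\zeta$ of $G^{1/d}$ is therefore a homeomorphism from this boundary to $\partial\mathbb D$. Extend $\zeta$ radially from the centre, and put $G=\zeta^d$ in the diamond. After rescaling the diamonds to unit size, the maps $\zeta$ are uniformly bi-Lipschitz. For $\Delta_n$ we write $\zeta_n$ and $d_n$, so $d_n\asymp\theta_nk_n$.

Since $G(iy)=e^{2\pi|y|}$, the rule $G(-u)=G(u)$ extends $G$ to a quasiregular map of $\mathbb C$.

### Modifications

Fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi=1$ on $[0,1/4]$, $\chi=0$ on $[1/2,1]$, and $|\chi'|\le5$. Given holomorphic functions $\ell_n:\mathbb D\to D(0,1/100)$, put
$$P_n(\zeta)=\zeta^{d_n}+\chi(|\zeta|^{d_n})\,\ell_n(\zeta).$$
The corresponding *modification* $g$ is the even map equal to $P_n\circ\zeta_n$ on each $\Delta_n$, and to $G$ outside $\bigcup_n\pm\Delta_n$.

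Write $d=d_n$. On the ring $1/4\le|\zeta|^d\le1/2$ we have $1-|\zeta|\ge1/(2d)$, and hence $|\ell_n'|\le d/50$. It follows that
$$|\bar\partial P_n|\le0.025\,d|\zeta|^{d-1},\qquad|\partial P_n|\ge0.89\,d|\zeta|^{d-1}$$
on this ring. Thus $P_n$ is a proper quasiregular self-map of $\mathbb D$ of degree $d$, with Beltrami coefficient bounded by $1/30$ and supported in the ring. It has at most $d-1$ critical points, all with $|\zeta|^d<1/4$.

By the measurable Riemann mapping theorem,
$$g=f\circ\Phi,\qquad\Phi(u)=\Phi^*(u^2),$$
with $f$ entire and $\Phi^*$ quasiconformal. All these maps $\Phi^*$ are $\kappa$-quasiconformal for a fixed $\kappa=\kappa(\rho)$. For two such factorisations, $\Phi\circ\tilde\Phi^{-1}$ is a well-defined homeomorphism of $\mathbb C$. By construction, a branch of $\log f$ maps $\{|f|>1\}$ conformally onto the right half-plane.

**Lemma 1.** *$S(f)$ is contained in the closure of the set consisting of $0$, $1$ and the critical values of the $P_n$. In particular $S(f)\subset\overline{\mathbb D}$.*

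*Proof.* The other branch points of $g$ are centres of diamonds or points of $\pm\mathcal V$. Their values are $0$ and $1$.

Suppose $g\to a\in\mathbb C$ along a curve tending to $\infty$. We cannot have $|a|<1$, because the components of $\{|g|<1\}$ are bounded. We cannot have $|a|>1$, by the description of $\log f$. If $|a|=1$, the curve crosses infinitely many lines $|x|=j\in\mathcal V$, at points with $y\to0$. At those points $g\to1$, so $a=1$. ∎

### The base function

Write $G=E\circ\Phi_0$ for such a factorisation of $G$ itself. We claim that
$$|\Phi_0(u)|\asymp|u|^{1/\rho}\qquad(u\to\infty). \tag{2}$$

For $x\ge0$, put $w=x+iy$ if $y\ge0$, and $w=-\lambda x-iy$ if $y\le0$. Let
$$\Psi(u)=w^\nu,\qquad \nu=\frac{2\pi i}{\log\lambda+\pi i},\qquad0\le\arg w\le\pi.$$
The strip $0\le\operatorname{Im}\log w\le\pi$ is a fundamental domain for translation by $\log\lambda+\pi i$. Hence $\Psi$ is a quasiconformal homeomorphism of $\mathbb C$ as a function of $u^2$. Since $\operatorname{Re}\nu=1/\rho$, we have $|\Psi(u)|\asymp|u|^{1/\rho}$.

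Where $|y|\ge\max\{1,2\tau(x)\}$ we have $G=e^{-2\pi iw}$. The remaining set has finite logarithmic area near $\infty$, because $\int_1^\infty(1+\tau(x))x^{-2}\,dx<\infty$. The map $\Psi$ distorts logarithmic area by a bounded factor. So (Q5), applied to $\Phi_0\circ\Psi^{-1}$, proves (2).

Let $\omega$ be the inverse of $\log E$, so that $E\circ\omega=\exp$ on the right half-plane. Fix a large absolute constant $t$, and put $\xi_*=2\pi i\cdot10^5$. Postcompose $\Phi_0$ with an affine map so that $\omega(t)=0$ and $\omega'(t)=1/\xi_*$. If $t$ is large, Koebe's distortion and growth theorems give
$$|\omega(t+\xi)-\xi/\xi_*|\le10^{-5}\quad(|\xi|\le10^6),\qquad|\omega(s+iy)|\le s^2\quad(s\ge t/2,\ |y|\le\pi). \tag{3}$$
By Schwarz's lemma, $\{|E|\le1\}$ meets $D(0,10^{-5}t)$. Put $R=e^{t-5}$.

### Admissible maps

Let $\sigma$ be the distance defined by $|dz|/(1+|z|)$. For two maps, $\sigma$ denotes the supremum of the pointwise distances.

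We call $f$, together with its data $(g,\Phi)$, *admissible* if $\sigma(\Phi,\Phi_0)\le10^{-3}$. Two admissible maps *agree before $n$* if they have the same $\ell_j$ for all $j<n$. Let $\mathcal F_n(f)$ be the set of admissible $\tilde f$ that agree with $f$ before $n$ and satisfy $\sigma(\tilde\Phi,\Phi)\le\eta_n$.

Let $Q=(-1,1)^2\subset\mathbb C$, and fix complex affine maps $\iota_n$ with $\iota_n(Q)=\Delta_n$. For an admissible map, put
$$\Gamma_n=\Phi\circ\iota_n|_{D(0,10)},\qquad r_n=\operatorname{diam}\Gamma_n(Q).$$

**Lemma 2.** *The following hold uniformly for admissible maps.*

(a) *$1+|\Phi(u)|\asymp(1+|u|)^{1/\rho}$, and $\log\max_{|z|=r}|f|\asymp r^\rho$ for large $r$.*

(b) *If $|u|\ge C$, $z=\Phi(u)$ and $0<s\le1/2$, then*
$$D(z,cs^\kappa|z|)\subset\Phi(D(u,s|u|))\subset D(z,Cs^{1/\kappa}|z|).$$

(c) *For large $n$ we have $c\theta_n^\kappa\le r_n/k_n^{1/\rho}\le C\theta_n^{1/\kappa}$ and*
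$$c|\xi-\xi'|^\kappa\le|\Gamma_n(\xi)-\Gamma_n(\xi')|/r_n\le C|\xi-\xi'|^{1/\kappa}.$$

(d) *The norm of the derivative of $f$ at $z$, in the metric $\sigma$, is at most $(2+|z|)^C$.*

(e) *If $|f(z)|\ge R/2$, then $|f'(z)|\ge10|f(z)|/(1+|z|)$.*

*Proof.* Part (a) follows from (2) and from $\log^+|g(u)|\le2\pi|u|$, which is an equality on the imaginary axis.

On $D(u,|u|/2)$, squaring is uniformly bi-Lipschitz up to scale. So (Q1) and (Q2) apply to $\Phi$ on such discs. Parts (b) and (c) follow from this and (Q1) for $\Phi^*$.

For (d), the function $\log^+|g|$ is uniformly Lipschitz. By (b), for large $z$ we therefore have $|f|\le C(1+|f(z)|)$ on $D(z,|z|^{-C})$. Cauchy's estimate gives (d). For bounded $z$, use the uniform local bound on $f$ from (a).

For (e), the set $\{|f|\le1\}$ meets $D(0,10^{-3}t)$. Apply Koebe's one-quarter theorem to the inverse of $\log f$ on $D(\log f(z),t/2)$. It gives $\frac t8|f(z)/f'(z)|\le|z|+10^{-3}t$, which implies (e) when $t\ge80$. ∎

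## 3. Orbits of admissible maps

The *weight* of an orbit segment $z_0,\dots,z_m$ is $\prod_{j<m}(2+|z_j|)$. The last point is not counted. Moving all the points by $\sigma$-distance at most $1/100$ at most squares the weight.

**Lemma 3 (stability).** *There is a constant $C_1$ with the following property. Let $f,\tilde f$ be admissible and agree before $n$. Let $z_0,\dots,z_m$ be an $f$-segment of weight at most $X$. Suppose that*
$$\sigma(\Phi,\tilde\Phi)\le\varepsilon,\qquad\sigma(z_0,\tilde z_0)\le\varepsilon,\qquad X^{C_1}\le\min\{k_n,1/\varepsilon\}.$$
*Then $\sigma(\tilde f^j(\tilde z_0),z_j)\le\varepsilon X^{C_1}$ for $0\le j\le m$.*

*Proof.* Let $\varepsilon_j$ be this distance. We show by induction that $\varepsilon_j\le\varepsilon\prod_{i<j}(2+|z_i|)^{C_1}$.

For $j<m$, the point $z'=\Phi\circ\tilde\Phi^{-1}(\tilde f^j(\tilde z_0))$ satisfies $\sigma(z',z_j)\le\varepsilon_j+\varepsilon\le2$. Hence $1+|z'|\le e^2X$. If $C_1$ is large, Lemma 2(a) shows that $z'\notin\bigcup_{i\ge n}\Phi(\Delta_i)$. Thus $\tilde f^{j+1}(\tilde z_0)=f(z')$. Lemma 2(d) now gives $\varepsilon_{j+1}\le(2+|z_j|)^C(\varepsilon_j+\varepsilon)$, which completes the induction if $C_1\ge C+1$. ∎

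Put $c_0=\exp(-(6R)^{1/4})$ and
$$\psi(r)=\max\{R/2,\ 3r/2,\ c_0\exp(r^{1/4})\}.$$
Call $z$ *good* for $f$ if $|f(z)|\ge\psi(|z|)$. Along good points, $2+|z|$ is at least squared at all but a bounded number of steps. Consequently:
$$\text{if }z_0,\dots,z_{m-1}\text{ are good, then }z_0,\dots,z_m\text{ has weight at most }(2+|z_{m-1}|)^C. \tag{4}$$

**Lemma 4 (routes).** *Let $f$ be admissible and $|z_*|\ge R$. There is an $f$-segment $z_0,\dots,z_l=z_*$, with $|z_0|<1/400$ and weight at most $(\log|z_*|)^C$, that has the following property. If $|\tilde z_0|\le1$ and $\sigma(\tilde z_j,z_j)\le1/100$ for $1\le j\le l$, then $|\tilde z_{j+1}|\ge\psi(|\tilde z_j|)$ for all $j<l$.*

We call this segment a *route* to $z_*$.

*Proof.* Let $|z|>10R$. The $E$-preimages $\omega(\operatorname{Log}z+2\pi ij)$, $j\ge0$, tend to $\infty$. By Lemma 2(e), consecutive ones are at $\sigma$-distance at most $\pi/5$. By (3), the first with modulus at least $2R$ has modulus at most $\max\{4R,\log^2|z|\}$. Applying $\Phi\circ\Phi_0^{-1}$ gives an $f$-preimage $z'$ of $z$ with
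$$R\le|z'|\le\max\{5R,\,2\log^2|z|\}\le|z|/2. \tag{5}$$

Starting at $z_*$, repeat this until $R\le|z|\le10R$. Then $|\operatorname{Log}z-t|\le6$. By (3), the preimage $z_0=\Phi\circ\Phi_0^{-1}(\omega(\operatorname{Log}z))$ has modulus less than $1/400$.

The assertion about the $\tilde z_j$ follows from (5) and the definition of $\psi$. For the third term of $\psi$, distinguish the cases $|\tilde z_j|\le6R$ and $|\tilde z_j|>6R$. The weight bound follows from (4) and (5). ∎

**Lemma 5.** *Let $z_0,\dots,z_l$ be a route for $E$. There is an affine map $\alpha$ with $\sigma(\alpha,\mathrm{id})\le10^{-4}$ such that $f=E\circ\alpha^{-1}$ satisfies*
$$f(0)=f(1),\qquad f^l(0)=z_l,\qquad\sigma(f^j(0),z_j)\le10^{-3}\quad(1\le j\le l).$$

*Proof.* Write $z_j=\omega(w_j)$ for $j<l$, so that $|w_0-t|\le6$. For $|w-w_0|\le1$, let $\alpha_w$ be the affine map sending $\omega(w)$ to $0$ and $\omega(w+\xi_*)$ to $1$. By (3), $\sigma(\alpha_w,\mathrm{id})\le10^{-4}$.

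Put $w'_{l-1}=w_{l-1}$. Going backwards, let $w'_j$ be the logarithm of $\alpha_w(\omega(w'_{j+1}))$ nearest to $w_j$. Lemma 2(e) gives inductively
$$|w_j'-w_j|\le10^{-3},\qquad\sigma(\alpha_w(\omega(w_j')),z_j)\le2\cdot10^{-4}.$$
By Brouwer's theorem, the continuous map $w\mapsto w_0'$ has a fixed point $w$. Take $\alpha=\alpha_w$. ∎

## 4. The two main lemmas

The first lemma extends many good orbits by one step simultaneously. Write $f_a(z)=f(z-a)$; this map has data $(g,\Phi+a)$.

**Lemma 6 (translation).** *Let $n$ be large, and let $f$ be admissible with $\sigma(\Phi,\Phi_0)\le5\cdot10^{-4}$. Suppose we are given at most $\theta_n^{-1/2}$ segments $z_0,\dots,z_m$ of $f$, of possibly different lengths. Assume that each has weight at most $k_{n-1}$, that $|z_0|\le1$, that $z_0,\dots,z_{m-1}$ are good, and that*
$$|z_m|\ge k_n^{1/(2\rho)},\qquad\operatorname{dist}(z_m,\Phi(\Delta_n))\ge\theta_n^{\kappa+1}|z_m|. \tag{6}$$
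*Then there is $a$ with $|a|<\theta_n^{\kappa+2}$ such that, for every $\tilde f\in\mathcal F_n(f_a)$ and every given segment, $\tilde f^m(z_0)$ is good for $\tilde f$.*

*Proof.* Put $a_0=\theta_n^{\kappa+2}$, and fix one segment.

*Dependence on $a$.* The entire functions $U_j(a)=f_a^j(z_0)-a$ satisfy $U_0=z_0-a$ and $U_{j+1}=f(U_j)-a$. By Lemma 2(e) and induction,
$$|U_j'(0)|\ge(1+|z_j|)/2.$$
Let $U=U_m$. Lemma 3 gives $|U(a)|\le C|z_m|$ for $|a|\le k_{n-1}^{-C_1}$. Cauchy's estimates and (1) yield
$$|U'(0)|\le k_{n-1}^C|z_m|,\qquad|U'(a)-U'(0)|\le|U'(0)|/2\quad(|a|<a_0).$$
So $U$ maps $D(0,a_0)$ injectively into $B=D(z_m,s|z_m|)$, where
$$s=2a_0|U'(0)|/|z_m|\in[a_0,\ \theta_n^{\kappa+1}/4].$$

*A small exceptional set.* Write $z_m=\Phi(u_0)$. Let $B'=D(u_0,s'|u_0|)$ be the smallest disc about $u_0$ whose image contains $B$. By Lemma 2(b) and (Q1), we have $\theta_n^C\le s'\le1/4$ and $\operatorname{diam}\Phi(B')\le Cs|z_m|$. Put $\eta=\eta_n^{1/(3\kappa)}$ and
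$$Z=\Phi(\{u\in B':|\operatorname{Im}u|\le2\eta|u_0|\}).$$
By (Q2) and (1), $|Z|\le C(\eta/s')^c|B|\le\theta_n|B|$.

We claim that
$$z\in B\setminus Z,\quad\sigma(z',z)\le\eta_n^{1/2}\quad\Longrightarrow\quad\log|f(z')|\ge|z_m|^{1/3}. \tag{7}$$
By Lemma 2(b), $z'=\Phi(x+iy)$ with $0\le x\le2|u_0|$ and $|y|\ge\eta|u_0|$. Also $|u_0|\asymp|z_m|^\rho\ge k_n^{1/2}$.

If $k_n\le x\le(1+\theta_n)k_n$, then (6) and Lemma 2(b) give
$$|y|-\tau(x)\ge\operatorname{dist}(x+iy,\Delta_n)\ge\theta_n^C|u_0|\ge\eta|u_0|.$$
Otherwise $\tau(x)\le k_{n-1}+\theta_{n+1}x\le|y|/2$. In both cases
$$\log|f(z')|=2\pi Y\ge\eta|u_0|\ge|z_m|^{1/3},$$
by (1) and $\rho\ge1/2$. This proves (7).

*Choice of $a$.* The Jacobian of $U$ is at least $|U'(0)|^2/4$. Hence the parameters with $U(a)\in Z$ fill a proportion at most $16\theta_n$ of $D(0,a_0)$. There are at most $\theta_n^{-1/2}$ segments, so some $a$ avoids all these exceptional sets.

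Let $\tilde f\in\mathcal F_n(f_a)$, and put $\tilde z=\tilde f^m(z_0)$ and $z'=\Phi\circ\tilde\Phi^{-1}(\tilde z)$. The $f_a$-segment has weight at most $k_{n-1}^2$, so Lemma 3 gives
$$\sigma(z',U(a))\le\eta_nk_{n-1}^C\le\eta_n^{1/2}.$$
All modifications coincide where $|G|>1$. By (7), $|\tilde f(\tilde z)|=|f(z')|\ge\exp(|z_m|^{1/3})$. Since $|\tilde z|\le2|z_m|$, the point $\tilde z$ is good. ∎

The second lemma chooses a conformal transition that retains $K$ and discards a given point. Let $K_n$ be the open $1/n$-neighbourhood of $K$. It is connected.

**Lemma 7 (cutting).** *There is $c_1>0$ such that the following holds for large $n$, with $\varepsilon=e^{-n^7}$. Let $W\supset K_n$ be a bounded domain, and let $h:W\to\mathbb D$ be a conformal bijection with $|h(0)|\le1-\varepsilon$. Let $\Gamma$ be a $\kappa$-quasiconformal embedding of $D(0,10)$, and let $p\in\mathbb C$.*

*Then there are an open rectangle $\Pi$ with $(1+\varepsilon)Q\subset\Pi\subset D(0,5)$ and a homeomorphism $q:\mathbb D\to\Pi$ such that $\Gamma\circ q$ is conformal and:*

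(a) *$e^{-Cn^7}|\zeta-\zeta'|^C\le|q(\zeta)-q(\zeta')|\le e^{Cn^7}|\zeta-\zeta'|^c$;*

(b) *$q(h(K_{n+1}))\subset(1-\varepsilon)Q$;*

(c) *if $p\in W$ and $\operatorname{dist}(p,\partial W)\le c_1\operatorname{dist}(p,K_{n+1})$, then $q(h(p))\notin(1+\varepsilon)Q$.*

*Proof.* Write $d_W$ for hyperbolic distance in $W$. The connected set $K_{n+1}$ is covered by $O(n^4)$ discs of radius $1/(2n(n+1))$ centred in it. Each has bounded hyperbolic diameter in $W$. So $K_{n+1}$ has hyperbolic diameter at most $Cn^4$.

We distinguish two cases.

* *Case 1: the hypothesis of (c) holds and $d_W(0,p)\le n^6$.* Put $o=p$, $o'=2$ and $\Pi=(-1-\varepsilon,3)\times(-1-\varepsilon,1+\varepsilon)$.
* *Case 2: otherwise.* Put $o=o'=0$ and $\Pi=(1+e^{-n^5})Q$.

Choose $q$ with $\Gamma\circ q$ conformal and $q(h(o))=o'$. One rotation parameter remains free. Let $\varphi:\mathbb D\to W$ be a Riemann map with $\varphi(0)=o$.

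The pair $(\Pi,o')$ is uniformly bi-Lipschitz equivalent to $(\mathbb D,0)$. By (Q3), the map $q\circ h\circ\varphi$ and its inverse are uniformly Hölder. Hence
$$ce^{-Cd_W(o,z)}\le\operatorname{dist}(q(h(z)),\partial\Pi)\le Ce^{-cd_W(o,z)}\qquad(z\in W). \tag{8}$$
The Möbius map $h\circ\varphi$ moves $0$ by hyperbolic distance at most $Cn^7$. It is therefore $e^{Cn^7}$-bi-Lipschitz, and (a) follows.

In Case 2, (8) places $q(h(K_{n+1}))$ at distance at least $e^{-Cn^4}$ from $\partial\Pi$. This gives (b). If the hypothesis of (c) holds, then $d_W(0,p)>n^6$. So $q(h(p))$ is within $Ce^{-cn^6}$ of $\partial\Pi$, which gives (c).

In Case 1, (c) is immediate. For (b), put $\varphi_1=(\varphi-p)/\varphi'(0)$. Koebe's theorem gives $|\varphi_1|\ge1/(4c_1)$ on the connected set $X=\varphi^{-1}(K_{n+1})$. By the growth theorem, $1-|\zeta|\le2\sqrt{c_1}$ on $X$.

Prawitz's theorem and the Hardy–Littlewood maximal theorem [Du] give an absolute bound for
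$$\int_0^{2\pi}\sup_{r<1}|\varphi_1(re^{i\vartheta})|^{1/4}\,d\vartheta.$$
Hence the radial projection of $X$ is an arc of length at most $Cc_1^{1/4}$. So $X$ lies within $Cc_1^{1/4}$ of some $\zeta_0\in\partial\mathbb D$.

Use the free rotation to arrange that $q\circ h\circ\varphi(\zeta_0)=-1-\varepsilon$. If $c_1$ is small, Hölder continuity places $q(h(K_{n+1}))$ in the left half-plane. By (8), its distance from $\partial\Pi$ is at least $e^{-Cn^6}>2\varepsilon$. This proves (b). ∎

## 5. The induction

Choose a sequence $(p_n)$ in which every point of a countable dense subset of $\mathbb C\setminus K$ occurs infinitely often. Fix a large $n_0$.

We construct an affine map $A$ and, for $n\ge n_0$, the following data:

* an admissible map $f_n$, with data $(g_n,\Phi_n)$, for which $\ell_j=0$ when $j\ge n$;
* an integer $N_n\geq 0$ and a bounded domain $V_n\supset K_n$;
* an integer $m_n(v)$ for each $v$ in the set $S_n$ consisting of $0$, $1$ and the critical values of the $P_j$ with $j<n$.

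Note that $\#S_n\le Ck_{n-1}$. Put $\mathcal F_n=\mathcal F_n(f_n)$. We require the following for **every** $f\in\mathcal F_n$, where $H=f^{N_n}\circ A$ and $\Gamma_n$ is the chart belonging to $f$.

**(I$_n$)** The map $H$ is injective on $V_n$, and
$$H(V_n)\supset\Gamma_n(\overline Q),\qquad H(K_n)\subset\Gamma_n((1-e^{-n^7})Q).$$
For $z\in V_n$, the segment $A(z),\dots,H(z)$ has weight at most $k_{n-1}^3$.

**(II$_n$)** For $v\in S_n$, the points $v,\dots,f^{m_n(v)}(v)$ are good, and $|f^{m_n(v)}(v)|\ge\Lambda_n$.

Put $W_n(f)=V_n\cap H^{-1}(\Gamma_n(Q))$ and $W_n=W_n(f_n)$. Passing from $n$ to $n+1$, we also ensure the following.

**(III$_n$)** The maps $f_n,f_{n+1}$ agree before $n$, and $\sigma(\Phi_{n+1},\Phi_n)\le\eta_n/2$. In particular $\mathcal F_{n+1}\subset\mathcal F_n$. For $f\in\mathcal F_{n+1}$ and $z\in A(K)$, we have $|f^{N_n+1}(z)|\le1/2$, and $f^j(z)$ is good for $N_n<j<N_{n+1}$.

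**(IV$_n$)** We have $V_{n+1}\subset W_n$. If $p_n\in W_n$ and $\operatorname{dist}(p_n,\partial W_n)\le c_1\operatorname{dist}(p_n,K_{n+1})$, then $p_n\notin W_{n+1}$.

### The first stage

Let $n=n_0$. Apply Lemma 5 to a route for $E$ ending at $k_n^3$. The resulting segments starting at $0$ and $1$ satisfy the hypotheses of Lemma 6. Let $f_n$ be the translate given by that lemma. Then (II$_n$) follows from Lemmas 3, 4 and 6.

Using the chart of $f_n$, choose $A$ with $A(D(0,2))\subset\Gamma_n(Q/2)$. Put $N_n=0$ and $V_n=A^{-1}(\Gamma_n(2Q))$. Lemma 2(c) and (1) give (I$_n$).

Together with (III), this choice keeps $\sigma(\Phi_n,\Phi_0)\le2\cdot10^{-4}$ at all stages.

### From $n$ to $n+1$

Write $f=f_n$, $\Phi=\Phi_n$, $d=d_n$, $\Lambda=\Lambda_n$ and $\varepsilon=e^{-n^7}$. For this $f$, put
$$\Gamma=\Gamma_{n+1},\qquad r=r_{n+1},\qquad z_*=\Gamma(0).$$

Call a quantity *negligible* if it is $O(k_n^{-c})$. By (1), it stays negligible after multiplication by a fixed power of $\Lambda$, $k_{n-1}$, $1/\theta_n$ or $1/\eta_n$. The inductive hypotheses contain no unspecified constants, so all constants below are independent of $n$.

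**Step 1. The transition map.** The map $\gamma=\Phi\circ\zeta_n^{-1}:\mathbb D\to\Phi(\Delta_n)$ is conformal, because $f\circ\gamma(\zeta)=\zeta^d$. Let
$$h=\gamma^{-1}\circ f^{N_n}\circ A:W_n\to\mathbb D.$$
Since $\zeta_n$ is radial, (I$_n$) gives $|h|<1-\varepsilon$ on $K_n$. Apply Lemma 7 to $W_n,h,\Gamma,p_n$, obtaining $\Pi$ and $q$. Put $\Theta=\Gamma\circ q$.

Take a route $z_0,\dots,z_l=z_*$ for $f$. Its weight is at most $\Lambda$. Let $F=f^l$, $s=\Lambda^{-3C_1}$ and $B=D(z_0,s)$. By Lemma 3, orbits starting in $B$ stay within $\sigma$-distance $\Lambda^{-2C_1}$ of the route, and $|F|\le C|z_*|$ on $D(z_0,\Lambda^{-C_1})$. Lemma 2(e) and Cauchy's estimates give
$$|z_*|\le|F'(z_0)|\le\Lambda^C|z_*|,\qquad |F''|\le C\Lambda^{2C_1}|z_*|\ \text{ on }B.$$
In particular $|F'/F'(z_0)-1|\le1/2$ on $B$. So $F$ is injective on $B$, and
$$F(B)\supset D(z_*,s|z_*|/2)\supset\Gamma(D(0,10)).$$

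Define
$$L=(F|_B)^{-1}\circ\Theta-z_0,\qquad\delta=r/|F'(z_0)|.$$
Then $|L|\le C\delta$ and $\theta_{n+1}^{\kappa+1}\le\delta\le C\theta_{n+1}^{1/\kappa}$. By Lemmas 2(c) and 7(a), both $\varphi=\Theta/r$ and $\varphi=L/\delta$ satisfy
$$\Lambda^{-1}|\zeta-\zeta'|^C\le|\varphi(\zeta)-\varphi(\zeta')|\le\Lambda|\zeta-\zeta'|^c. \tag{9}$$

**Step 2. Surgery.** For $|w-z_0|\le s/4$, let $g_w$ be obtained from $g_n$ by setting $\ell_n=w+L$.

The Beltrami coefficient of $g_w\circ\Phi^{-1}$ is bounded by $1/30$ and depends continuously on $w$. It is supported in the $\gamma$-image of a ring of area $O(1/d)$. This support lies where $|z|\asymp k_n^{1/\rho}$, and by (Q2) its area is $O(k_n^{-c})k_n^{2/\rho}$.

Let $\phi_w$ be the principal solution minus its value at $0$. By (Q4), together with Schwarz's lemma on $D(0,ck_n^{1/\rho})$,
$$|\phi_w(z)-z|\le k_n^{-c}|z|\qquad(z\in\mathbb C).$$
The data $(g_w,\phi_w\circ\Phi)$ therefore define a map $f^{[w]}\in\mathcal F_n$.

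Let $T_w=\phi_w^{-1}\circ(f^{[w]})^l$ on $B$. By Lemma 3, $T_w-F=O(k_n^{-c})|z_*|$. Also $T_w$ is holomorphic, since $\phi_w^{-1}$ is conformal on $\{|z|>|z_*|/4\}$. The continuous map
$$w\mapsto(F|_B)^{-1}\bigl(z_*+F(w)-T_w(w)\bigr)$$
takes values at negligible distance from $z_0$. By Brouwer's theorem it has a fixed point $w$. For this $w$, we have $T_w(w)=z_*$ and $w-z_0$ is negligible.

Fix this $w$, and write $\hat f=f^{[w]}$, $\phi=\phi_w$, $\hat\Phi=\phi\circ\Phi$ and $T=T_w$. For $|\xi|\le C\delta$, Cauchy's estimates give
$$T'(w+\xi)=F'(z_0+\xi)+O(k_n^{-c})|F'(z_0)|.$$
Integrating from $\xi=0$, we obtain
$$v=w+L(\zeta)+O(k_n^{-c})\delta\quad\Longrightarrow\quad T(v)=\Theta(\zeta)+O(k_n^{-c})r. \tag{10}$$
Every such $v$ lies in $B$, and its $\hat f$-orbit stays within $\sigma$-distance $1/200$ of the route.

**Step 3. The new critical values miss the next diamond.** Let $\zeta$ be a critical point of $P_n$. Then $1-|\zeta|>1/(2d)$ and $d\zeta^{d-1}=-L'(\zeta)$. Apply (9) on $D(\zeta,1/(2d))$. Schwarz's lemma for $L$ and for $L^{-1}$ gives
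$$\delta d^{-C}\le|L'(\zeta)|\le C\Lambda\delta d^{1-c}.$$
The lower bound shows that
$$1-|\zeta|\le\frac{\log(d^{C}/\delta)}{d-1}\le\frac\Lambda d,$$
which is negligible. The upper bound shows that $\zeta^d=O(k_n^{-c})\delta$.

Thus (10) applies to $v=P_n(\zeta)$. By Lemmas 2(c) and 7(a), $\hat f^l(v)=\phi(\Gamma(\xi))$ for some $\xi$ at negligible distance from $\partial\Pi$. In particular $\operatorname{dist}(\xi,Q)\ge\varepsilon/2$. Lemma 2(c) for $\hat f$ now gives
$$\operatorname{dist}(\hat f^l(v),\hat\Phi(\Delta_{n+1}))\ge c\,\varepsilon^\kappa\theta_{n+1}^\kappa|z_*|\ge\theta_{n+1}^{\kappa+1}|\hat f^l(v)|.$$
By Lemma 4, the segment $v,\dots,\hat f^l(v)$ satisfies the hypotheses of Lemma 6 at index $n+1$. For $v\in S_{n+1}\setminus S_n$, select this segment and put $m_{n+1}(v)=l$.

**Step 4. Translation.** For $v\in S_n$ there are two possibilities.

* Some $j\le m_n(v)$ has $|\hat f^j(v)|\ge2\Lambda_{n+1}$. Let $m_{n+1}(v)$ be the first such $j$.
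* There is no such $j$. Put $m_{n+1}(v)=m_n(v)+1$, and select the $\hat f$-segment from $v$ of this length.

In both cases, by (II$_n$) and (4), the segment of length $m_{n+1}(v)$ has weight at most $\Lambda_{n+1}^C\le k_n$. In the second case its endpoint has modulus at least $\psi(\Lambda_n)\ge k_{n+1}^3$. Since $\hat\Phi(\Delta_{n+1})\subset D(0,Ck_{n+1}^2)$, condition (6) holds at index $n+1$.

We have selected at most $Ck_n\le\theta_{n+1}^{-1/2}$ segments. Apply Lemma 6 to $\hat f$ at index $n+1$, and put $f_{n+1}=\hat f_a$. The distance $\sigma(\Phi_{n+1},\Phi_n)$ is negligible, hence at most $\eta_n/2$.

Every $\tilde f\in\mathcal F_{n+1}$ satisfies $\sigma(\tilde\Phi,\hat\Phi)\le2\theta_{n+1}^{\kappa+2}$. By Lemma 3,
$$\sigma(\tilde f^j(z),\hat f^j(z))\le\theta_{n+1}^{\kappa+1}\quad\text{along every }\hat f\text{-segment of weight at most }k_n^3. \tag{11}$$
Now (II$_{n+1}$) follows. Indeed, (11) gives the required size of each endpoint. The endpoints of selected segments are good by Lemma 6. All the other points are good by (II$_n$) or Lemma 4.

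**Step 5. The orbit of $K$.** Put
$$N_{n+1}=N_n+1+l,\qquad V_{n+1}=h^{-1}(D(0,1-3\theta_n)).$$
Then $K_{n+1}\subset V_{n+1}\subset W_n$.

Let $|\zeta|<1-\theta_n$ and $z=A(h^{-1}(\zeta))$. By (I$_n$), Lemma 3 and Lemma 2(c),
$$\hat f^{N_n}(z)=\phi(\gamma(\zeta'))\quad\text{with }\zeta'-\zeta\text{ negligible}.$$
Moreover $|\zeta'|^d\le e^{-\theta_nd/2}\le e^{-\sqrt{k_n}}\le\delta/k_n$. By (9),
$$\hat f^{N_n+1}(z)=P_n(\zeta')=w+L(\zeta)+O(k_n^{-c})\delta.$$
So (10) applies, and the orbit next follows the route. The whole segment up to time $N_{n+1}$ has weight at most
$$k_{n-1}^3\cdot Ck_n^2\cdot\Lambda^2\le k_n^3.$$
By (11) and (I$_n$), the same three factors bound the weight for every $\tilde f\in\mathcal F_{n+1}$. Together with Lemma 4, (11) also completes the proof of (III$_n$).

Fix $\tilde f\in\mathcal F_{n+1}$. Put $\tilde H=\tilde f^{N_{n+1}}\circ A$, and let $\tilde\Gamma$ be its chart at index $n+1$. The map $\phi^{-1}$ is conformal and $2$-Lipschitz on $D(z_*,|z_*|/2)$, and $\theta_{n+1}^{\kappa+1}|z_*|\le C\theta_{n+1}r$. Hence (10) and (11) give
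$$\tilde\Theta:=\phi^{-1}\circ\tilde H\circ h^{-1}=\Theta+O(k_n^{-c})r,\qquad\phi^{-1}\circ\tilde\Gamma=\Gamma+O(k_n^{-c})r, \tag{12}$$
where $\tilde\Theta$ is holomorphic on $D(0,1-\theta_n)$.

By (9), points at distance at least $\theta_n$ have $\Theta$-images at distance at least $\Lambda^{-1}\theta_n^Cr$. This is much larger than the errors in (12). Rouché's theorem on $|\zeta|=1-2\theta_n$ therefore shows that $\tilde\Theta$ is injective on $D(0,1-3\theta_n)$. So $\tilde H$ is injective on $V_{n+1}$.

Since $\operatorname{dist}(\overline Q,\partial\Pi)\ge\varepsilon$, Lemma 7(a) gives $q^{-1}(\overline Q)\subset D(0,1-4\theta_n)$. Rouché's theorem on $|\zeta|=1-3\theta_n$ then shows that $\tilde H(V_{n+1})\supset\tilde\Gamma(\overline Q)$.

Finally, (12) and Lemma 2(c) give
$$\tilde\Gamma^{-1}\circ\tilde H=q\circ h+O(k_n^{-c})\quad\text{on }V_{n+1}.$$
By Lemma 7(b), $\tilde H(K_{n+1})\subset\tilde\Gamma((1-\varepsilon/2)Q)$. This completes (I$_{n+1}$). Lemma 7(c) gives (IV$_n$), and the induction is complete.

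## 6. Proof of the theorem

By (III), the maps $\Phi_n^*$ converge uniformly in $\sigma$ to a $\kappa$-quasiconformal map. The maps $g_n$ are eventually independent of $n$ on each compact set. Hence $f_n$ converges locally uniformly to an admissible entire function $f$ that belongs to every $\mathcal F_n$. We verify the theorem for $A(K)$; an affine conjugation then gives it for $K$.

**Growth and singular values.** Lemmas 1 and 2(a) show that $f\in\mathcal B$ and give assertion 1.

For $v\in\bigcup_nS_n$, the inequality $|f^{m_n(v)}(v)|\ge\Lambda_n$ forces $m_n(v)\to\infty$. So every point in the orbit of $v$ is good, and $|f^j(v)|\ge\psi^j(0)$ for all $j$. By continuity and Lemma 1, the same inequality holds on $S(f)$. Since $\psi^j(0)\to\infty$, assertion 2 follows.

**The complement of $K$ is cut away.** The bounded domains $W_n$ decrease. Let $Z$ be the closure of $\bigcup_n(\mathbb C\setminus W_n)$. We claim that $Z\supset\mathbb C\setminus K$.

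If not, then since $\mathbb C\setminus K$ is connected, there is $y\in\partial Z\setminus K$. Choose a point $p\notin Z$ of our dense set with $|p-y|<c_1\operatorname{dist}(p,K)$. Then $p\in W_n$ for all $n$. Moreover
$$\operatorname{dist}(p,\partial W_n)\to\operatorname{dist}(p,Z)\le|p-y|.$$
For a large $n$ with $p_n=p$, (IV$_n$) gives $p\notin W_{n+1}$. This contradiction proves the claim.

**The boundary lies in the Julia set.** Let $y\in\partial K$. Then $y\in Z$ and $y\in W_n(f)\subset W_{n-1}$. So there are points $y_n\in\partial W_n(f)$ with $y_n\to y$. By (I$_n$), $f^{N_n}(A(y_n))\in\Phi(\partial\Delta_n)$. Consequently
$$|f^{N_n+1}(A(y_n))|=1,\qquad\text{whereas}\qquad|f^{N_n+1}(A(y))|\le1/2.$$
The iterates are not equicontinuous at $A(y)$, so $A(y)\in J(f)$.

**Wandering.** By (I$_n$), all iterates are injective on $A(K)$, and $f^{N_n}\to\infty$ there. Since $|f^{N_n+1}|\le1/2$ on $A(K)$, it follows that $N_{n+1}-N_n\to\infty$.

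Suppose $f^i(z)=f^{i+j}(z')$ with $z,z'\in A(K)$ and $j\ge1$. For large $n$ we then have $f^{N_n+1}(z)=f^{N_n+1+j}(z')$. By (III$_n$), the left side has modulus at most $1/2$ and the right side has modulus at least $R/2$. This is impossible, so assertion 3 holds.

Periodic points are dense in $J(f)$ [Be], and $A(K)$ contains none. So the interior of $A(K)$ lies in the Fatou set. Each of its components has boundary in $J(f)$, and is therefore a Fatou component. Its orbits are neither bounded nor escaping. By the classification of periodic Fatou components [Be], it is a wandering domain, and it is oscillating. This proves assertion 4.

**Disconnected $K$.** After adding finitely many points, we may assume that $\hat{\mathbb C}\setminus K$ is hyperbolic. In its universal cover, take the open Dirichlet polygon centred at a lift of $\infty$. This polygon projects injectively onto a dense simply connected subdomain $\Omega\ni\infty$ of $\hat{\mathbb C}\setminus K$.

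The set $K'=\hat{\mathbb C}\setminus\Omega$ is a continuum containing $K$, with connected complement. Density of $\Omega$ gives $\operatorname{int}K'=\operatorname{int}K$, and hence $\partial K\subset\partial K'$. So the theorem for $K'$ implies the theorem for $K$.

**Infinite order.** Take $f$ as above with $\rho=1$, and consider $f\circ f$. By Pólya's theorem, a composition of transcendental entire functions whose outer factor has positive order has infinite order. The map $f\circ f$ has the same Julia set, escaping points and points of bounded orbit as $f$. Also $S(f\circ f)\subset S(f)\cup f(S(f))$. Thus $f\circ f$ has all the required properties. ∎
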